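# Genuine multipartite entanglement from constant-weight measurements at optimal noise scaling

Claude

*Autonomous unpublished manuscript*

**Genuine multipartite entanglement (GME) is hard to certify when each measured observable may involve only a few qubits. For $n$-qubit graph states, existing constant-weight criteria either tolerate a white-noise fraction of order $1/n$, or rely on the fidelity and therefore stop near $1/2$. Here we construct GME and $k$-inseparability criteria of constant weight whose tolerance tends to one. They are valid for arbitrary states. For every connected target graph of bounded degree $\Delta$ and every $j\geqslant2$, stabilizers of weight at most $(2j+1)(\Delta+1)$ certify GME up to a noise fraction $1-O(n^{1-j})$. We also prove a converse that covers all criteria, linear or not, based on $m$-body marginals. Together, these results determine how the optimal tolerance scales for ring-graph and periodic cluster states, in every dimension and for every fixed $m$. For rings, it vanishes as $1/n$ for $3\leqslant m\leqslant8$, is bounded away from zero and one for $9\leqslant m\leqslant14$, and tends to one for $m\geqslant15$.**

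## I. Introduction

A state is genuinely multipartite entangled if it cannot be prepared by mixing states that each factorize across some bipartition. Certifying this property shows that a device entangles all of its qubits at once, and it has become a standard benchmark [1]. Graph states [2] are common targets because they are the resource for measurement-based quantum computation.

The platform decides which tests are available. In heterodyne detection of microwave photons, for example, the cost of estimating a Pauli observable grows exponentially with its *weight*, the number of qubits on which it acts. The cost does not depend on which qubits these are [3]. One therefore wants criteria whose weight stays fixed as the system grows.

Li, Dai, Muñoz-Arias, Reuer, Huber, and Friis [3] provided such a family, the graph-matching criteria, which extend a witness of Tóth and Gühne [4]. On graphs of bounded degree, these criteria detect GME only up to a white-noise fraction $O(1/n)$. More recently, Li, Gühne, and He [5] bounded fidelities from low-order products of stabilizer generators, and found that a few orders suffice under white noise. A fidelity witness, however, needs a fidelity above $1/2$. Witnesses whose tolerance approaches one are known [6, 7], but their weight grows with $n$. Appendix A.I reviews this work.

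We show that constant weight and a tolerance approaching one can be had together, for every connected graph of bounded degree. GME can thus be certified from few-body data in states whose fidelity with the target tends to zero. We then prove that the resulting trade-off between weight and noise has the best possible scaling on periodic lattices. Finally, for experiments limited to the stabilizers of Ref. [3], we give a criterion that implies the GME criterion of that work and has asymptotically optimal tolerance for those data on chains, rings, and rectangular lattices.

Section II.A fixes the notation. Section II.B presents the criteria, Sec. II.C the converse, and Sec. II.D the criterion for the data of Ref. [3]. Section III discusses limitations, and Sec. IV contains the proofs.

## II. Results

### A. Background and notation

Throughout, $G=(V,E)$ is a connected graph with $n$ vertices and maximum degree $\Delta$. The graph state $|G\rangle$ is the common $+1$ eigenstate of the generators $S_i=X_i\prod_{\{i,i'\}\in E}Z_{i'}$. For $T\subseteq V$ we write $S_T=\prod_{i\in T}S_i$. Its weight satisfies
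$$|T|\leqslant \mathrm{wt}(S_T)\leqslant(\Delta+1)|T| .$$

The states $|G_z\rangle=\prod_iZ_i^{z_i}|G\rangle$, labelled by *syndromes* $z\in\{0,1\}^n$, form an orthonormal basis. The eigenvalue of $S_T$ on $|G_z\rangle$ is $\chi_T(z)=(-1)^{\sum_{i\in T}z_i}$. We write $|z|$ for the Hamming weight and $P_\rho(z)=\langle G_z|\rho|G_z\rangle$, so that $P_\rho(0)$ is the fidelity.

A state is *$k$-separable* if it is a mixture of pure states that each factorize over some partition of $V$ into $k$ nonempty blocks. It is GME if it is not 2-separable (biseparable).

For a bipartition $A|A^c$, let $\overline V(A)$ be the set of endpoints of the edges between $A$ and $A^c$. The *cut rank* $r(A)\geqslant1$ is the rank over $\mathbb F_2$ of the $A\times A^c$ block of the adjacency matrix. Each $|G_z\rangle$ has $2^{r(A)}$ equal Schmidt coefficients across this cut [2]. Hence
$$P_\sigma(z)\leqslant2^{-r(A)}\quad\text{if $\sigma$ is separable across }A|A^c. \tag{1}$$
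Following Ref. [8], we assign to each $k$-partition the largest cut rank of a union of its blocks, and let $r_k$ be the minimum of this number over all $k$-partitions. Proposition 1 below gives $r_k\geqslant\lceil k/(2\Delta)\rceil$.

Our benchmark is that of Ref. [3], namely the states
$$\rho_G(p)=(1-p)|G\rangle\langle G|+p\,\mathbb 1/2^n .$$
The *optimal tolerance at weight $m$*, denoted $p_m^*$, is the supremum of those $p$ for which no biseparable state has the same $m$-body marginals as $\rho_G(p)$. No criterion that uses observables of weight at most $m$ can certify GME beyond $p_m^*$.

### B. GME & $k$-inseparability criteria

Fix integers $j,r\geqslant1$. For a vertex set $U$ with $|U|\geqslant10j$, define
$$N_U=\sum_{i\in U}\frac{\mathbb 1-S_i}{2},\qquad Q_U=\binom{|U|}{j}^{-1}\sum_{T\subseteq U,\ |T|=j}S_T,\qquad c_U=1+\frac{1}{(2^r-1)(1-2j/|U|)^2}.$$
Here $N_U$ counts violated generators, and $Q_U$ is a stabilizer moment in the sense of Ref. [5]. Given a partition of $V$ into such sets $U_1,\dots,U_M$, our observable is
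$$\mathcal W=\sum_{a=1}^M\big(\mathbb 1-c_{U_a}N_{U_a}\big)Q_{U_a}^2-(M-1)\mathbb 1. \tag{2}$$
The main case is $M=1$, where $\mathcal W=(\mathbb 1-c_VN_V)Q_V^2$. Every term of Eq. (2) is a product of at most $2j+1$ generators, so its weight is at most $(2j+1)(\Delta+1)$.

The reasoning behind Eq. (2) is as follows. A biseparable state can keep a sizeable overlap with $|G\rangle$ only by using cuts of small rank. Such cuts touch few vertices, and they force the state to populate nonzero syndromes of *small* Hamming weight. White noise instead populates syndromes with $|z|\approx n/2$. A sum of local terms penalizes the latter in proportion to $n$, which causes the $1/n$ tolerance. The factor $Q_U^2$ suppresses this penalty and keeps the one on small syndromes.

> **Theorem 1 (Syndrome-filter GME criterion).** Let $k\geqslant2$, $1\leqslant r\leqslant r_k$, and $n_0=\min_a|U_a|$. Every $k$-separable $n$-qubit state $\rho$ satisfies
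> $$\langle\mathcal W\rangle_\rho\leqslant\varepsilon:=2^{-\max\{r,\ \lceil n_0/(8j\Delta)\rceil\}}. \tag{3}$$
> The state $\rho_G(p)$ violates this inequality exactly when
> $$p<\frac{1-\varepsilon}{1+\eta},\qquad \eta=M-1+\sum_{a=1}^M\Big(\frac{c_{U_a}|U_a|}{2}-1\Big)\binom{|U_a|}{j}^{-1}. \tag{4}$$

The choice $r=1$ tests GME, and $r=\lceil k/(2\Delta)\rceil$ is always allowed. Neither needs an enumeration of partitions. The proof, in Sec. IV.A, rests on the following statement about a single cut.

> **Lemma 1 (Fixed-bipartition criterion).** If $\sigma$ is separable across $A|A^c$, then
> $$\big(2^{r(A)}-1\big)P_\sigma(0)\leqslant\sum_{z\neq0,\ \operatorname{supp}z\subseteq\overline V(A)}P_\sigma(z). \tag{5}$$

Take $M=r=1$ and keep $j$ and $\Delta$ fixed. Then $\varepsilon$ is exponentially small in $n$, while $c_V=2+O(1/n)$ and $\eta=j!\,n^{1-j}[1+O(1/n)]$. Equation (4) gives the following.

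> **Observation 1.** For connected graphs of bounded degree, weight $3(\Delta+1)$ certifies GME up to $p=\frac12-O(1/n)$. For $j\geqslant2$, weight $(2j+1)(\Delta+1)$ certifies GME up to
> $$p=1-j!\,n^{1-j}\,[1+O(1/n)].$$

For a ring of 100 qubits, Eq. (4) covers $p\leqslant0.49$ at weight 9 and $p\leqslant0.91$ at weight 15. The graph-matching criterion covers $p<0.015$ at weight 4.

The state to which the noise is added need not be ideal. Since $N_V$ has nonnegative integer eigenvalues, $Q_V^2\leqslant\mathbb 1$, and $Q_V|G\rangle=|G\rangle$, we have $\mathcal W\geqslant\mathbb 1-c_VN_V$ for $M=1$.

> **Remark 1.** Let $M=r=1$, and let $\tau$ be any state with $\alpha:=1-c_V\langle N_V\rangle_\tau>\varepsilon$. Then $(1-p)\tau+p\mathbb 1/2^n$ is certified as GME for all $p<(\alpha-\varepsilon)/(\alpha+\eta)$.

The generator witness of Ref. [4] detects GME when $\langle N_V\rangle<1/2$. States that pass this test with a fixed margin therefore acquire a tolerance tending to one under Theorem 1 with $j\geqslant2$.

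Choosing $M>1$ saves measurement settings. If the $U_a$ are the classes of a proper colouring, the $a$th summand of Eq. (2) is obtained by measuring $X$ on $U_a$ and $Z$ elsewhere.

> **Remark 2.** For $j\geqslant2$ and $M$ colour classes of size $\Theta(n)$, $M$ local settings give a tolerance tending to $1/M$. The colouring witnesses of Refs. [4, 8] tend to $1/(2M)$ and have weight $\Theta(n)$. For $M=2$, the value $1/2$ is optimal for these settings (Appendix A.III).

### C. Limits of weight-restricted measurements

We next ask how much weight is necessary. Let $\delta$ be the smallest weight of a stabilizer $S_T$ with $T\neq\varnothing$.

> **Theorem 2 (Weight–noise trade-off).** Let $d=\lfloor m/\delta\rfloor\geqslant1$. There is a constant $C$, depending only on $m$ and $\Delta$, such that the following statements hold for $n\geqslant C$.
>
> (a) For every graph, $p_m^*/(1-p_m^*)\leqslant C\,n^{(d-3)/2}$.
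>
> (b) If $d$ is even and $G$ is a periodic $D$-dimensional cubic lattice with all sides at least $C$, then $p_m^*/(1-p_m^*)\leqslant C\,n^{(d-4)/2}$.

Appendix A.III shows that $\delta=\Delta+1$ for periodic cubic lattices with sides longer than $4D$, and for all regular graphs of girth at least five. For the lattices, Theorem 2 is matched at every weight. For $d\leqslant2$ the matching lower bound is the tolerance $1/n$ of the generator witness. For $d\geqslant3$ it comes from Theorem 1, which gives $p_m^*/(1-p_m^*)\geqslant(1-\varepsilon)/(\eta+\varepsilon)$.

> **Corollary 1 (Optimal scaling for cluster states).** Consider periodic $D$-dimensional cluster states with sufficiently long sides, and fix $m\geqslant2D+1$. Then
> $$\frac{p_m^*}{1-p_m^*}=\Theta\big(n^{\,j-1}\big),\qquad j=\Big\lfloor\frac{d-1}{2}\Big\rfloor,\quad d=\Big\lfloor\frac{m}{2D+1}\Big\rfloor. \tag{6}$$

| Ring | Square lattice | Optimal tolerance $p_m^*$ |
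|---|---|---|
| $3\leqslant m\leqslant8$ | $5\leqslant m\leqslant14$ | $\Theta(1/n)$ |
| $9\leqslant m\leqslant14$ | $15\leqslant m\leqslant24$ | bounded away from 0 and 1 |
| $15\leqslant m\leqslant20$ | $25\leqslant m\leqslant34$ | $1-\Theta(1/n)$ |
| $21\leqslant m\leqslant26$ | $35\leqslant m\leqslant44$ | $1-\Theta(1/n^2)$ |

*Table I. The first four regimes of Eq. (6) for $D=1$ and $D=2$.*

For regular graphs of fixed degree and girth at least five, Theorem 2(a) is matched whenever $d$ is odd. It also gives $p_m^*\to0$ for $d\leqslant2$. On all these graphs, $3(\Delta+1)$ is therefore exactly the smallest weight with a nonvanishing tolerance.

> **Remark 3.** Correlations between distant neighbourhoods are necessary. On any graph of bounded degree, observables whose supports have bounded diameter tolerate only $p=O(1/n)$ (see the end of Sec. IV.B).

### D. Criteria from vertex and edge stabilizers

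Suppose that only the data of Ref. [3] are available: $\langle S_i\rangle$ for vertices, and $\langle S_e\rangle=\langle S_iS_{i'}\rangle$ for edges $e=\{i,i'\}$. The GME criterion of that work states that, for $\gamma\in[0,1]$, biseparable states obey
$$\sum_i\big(1-|\langle S_i\rangle|\big)+\gamma\sum_e\big(1-|\langle S_e\rangle|\big)\geqslant R_2^\gamma:=\min_A\big[\gamma|\overline V(A)|+(1-\gamma)\mu(A)\big]. \tag{7}$$
Here $\mu(A)$ is the size of a maximum matching in the set $\partial A$ of cut edges. By Remark 3, the $1/n$ scaling cannot be improved with these data. The criterion itself can.

> **Lemma 2 (Minimum-cut GME criterion).** For any weights $x_i,x_e\geqslant0$, every biseparable state satisfies
> $$\sum_ix_i\big(1-|\langle S_i\rangle|\big)+\sum_ex_e\big(1-|\langle S_e\rangle|\big)\geqslant\lambda:=\min_{\varnothing\neq A\subseteq V}\Big[\sum_{i\in A}x_i+\sum_{e\in\partial A}x_e\Big]. \tag{8}$$
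> Every state that violates Eq. (7) violates Eq. (8) with $x_i=1$ and $x_e=\gamma$. If $G$ has a Hamiltonian path, a choice with $n+1$ nonzero weights detects $\rho_G(p)$ for all $p<2/(n+1)$. No criterion based on these data detects it for $p\geqslant2/n$.

The number $\lambda$ is a minimum cut of $G$ with one added vertex, joined to each $i$ with weight $x_i$. It is thus computable in polynomial time. For comparison, Eq. (7) tolerates $2/(2n-1)$ on chains and $3/(2n)$ on rings.

## III. Discussion

A fixed limit on the weight of observables does not force the white-noise tolerance of GME detection to vanish, nor does it confine the tolerance below the fidelity threshold. For cluster states, the tolerance changes its scaling at sharply defined weights, and Eq. (2) attains the optimal scaling in every regime where the tolerance does not vanish.

The gain has costs. For $M=1$, Eq. (2) contains $O(n^{2j+1})$ distinct stabilizers, although sampling them needs only $O(n^2)$ runs at fixed precision (Appendix A.IV). Weight 9 exceeds the weight 5 quoted in Ref. [3] for present microwave experiments. Corollary 1 shows that this increase is unavoidable on rings, and Lemma 2 applies without it.

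The change in scaling concerns global noise, possibly added to local errors as in Remark 1. Under independent depolarization, no criterion of any weight tolerates a rate of $2/(n+2)$ per qubit (Appendix A.III).

All results here are analytical. We have not optimized the constants in Theorem 2, so it should be read as a statement about large $n$. Open problems include these constants, the exact exponent for even $d$ on general graphs, and an extension of Lemma 2 that implies the graph-matching criteria for $k>2$ state by state.

## IV. Methods

### A. Proof of Theorem 1 and Lemma 1

We use the following proposition, proved in Appendix A.II.

**Proposition 1.** *Every bipartition satisfies $|\overline V(A)|\leqslant2\Delta\,r(A)$. Moreover, $r_k\geqslant k/(2\Delta)$ for $k\geqslant2$.*

*Proof of Lemma 1.* Let $\Pi=\prod_{i\notin\overline V(A)}(\mathbb 1+S_i)/2$. This is the projector onto the span of the $|G_z\rangle$ with $\operatorname{supp}z\subseteq\overline V(A)$. If $i\notin\overline V(A)$, then $i$ and all its neighbours lie on one side of the cut. Hence $\Pi=\Pi_A\otimes\Pi_{A^c}$, and the unnormalized state $\Pi\sigma\Pi$ is separable across the cut. Since $\Pi|G\rangle=|G\rangle$, Eq. (1) gives
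$$P_\sigma(0)=\langle G|\Pi\sigma\Pi|G\rangle\leqslant2^{-r(A)}\operatorname{Tr}(\Pi\sigma),$$
which rearranges to Eq. (5). ∎

*Proof of Theorem 1.* Put $\kappa=1/(2^r-1)\leqslant1$. We first bound the eigenvalues of one summand of Eq. (2). Write $\nu=|U|$ and $c=c_U$, and let $w$ be the number of ones of $z$ inside $U$. The eigenvalue on $|G_z\rangle$ is $(1-cw)q^2$, where $q$ is the average of $\chi_T(z)$ over the $j$-element subsets $T\subseteq U$. This eigenvalue equals 1 for $w=0$ and is nonpositive for $w\geqslant1$.

A random $T$ meets $\operatorname{supp}z$ with probability at most $jw/\nu$, so $q\geqslant1-2jw/\nu$. For $1\leqslant w\leqslant\nu/(4j)$, the eigenvalue is therefore at most $-f(w)$, where
$$f(w)=(cw-1)(1-2jw/\nu)^2 .$$
On this real interval, $f$ is a product of positive affine functions. It is log-concave and takes its minimum at an endpoint. The definition of $c$ gives $f(1)=\kappa$. From $c\geqslant1+\kappa$ and $\nu/(4j)\geqslant5/2$ we get
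$$f\Big(\frac{\nu}{4j}\Big)\geqslant\frac{\frac52(1+\kappa)-1}{4}=\frac{3+5\kappa}{8}\geqslant\kappa .$$

Each summand is at most 1, and a nonzero syndrome is nonzero on at least one $U_a$. The eigenvalues $\mathcal W(z)$ of $\mathcal W$ thus satisfy
$$\mathcal W(0)=1,\qquad \mathcal W(z)\leqslant0\ \text{ for }z\neq0,\qquad \mathcal W(z)\leqslant-\kappa\ \text{ for }1\leqslant|z|\leqslant\frac{n_0}{4j}. \tag{9}$$

By linearity, it suffices to prove Eq. (3) for a state $\sigma$ that factorizes over one $k$-partition. Such a state is separable across some cut with $r(A)\geqslant r_k\geqslant r$. There are two cases.

If $|\overline V(A)|\leqslant n_0/(4j)$, then Eq. (9) and Lemma 1 give
$$\langle\mathcal W\rangle_\sigma\leqslant P_\sigma(0)\big[1-\kappa(2^{r(A)}-1)\big]\leqslant0 .$$
Otherwise, Proposition 1 gives $r(A)>n_0/(8j\Delta)$. Equations (9) and (1) then yield $\langle\mathcal W\rangle_\sigma\leqslant P_\sigma(0)\leqslant2^{-r(A)}\leqslant\varepsilon$.

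For Eq. (4), orthogonality of the $S_T$ gives $2^{-n}\operatorname{Tr}Q_U^2=\binom{\nu}{j}^{-1}$. The expansion of $Q_U^2$ contains only $S_T$ with $|T|$ even, so $\operatorname{Tr}(S_iQ_U^2)=0$. Hence $2^{-n}\operatorname{Tr}\mathcal W=-\eta$, and $\langle\mathcal W\rangle_{\rho_G(p)}=1-p-p\eta$. ∎

### B. Proof of Theorem 2

We need two standard tools. Below, $\mathbb E$ denotes the uniform average over $z\in\{0,1\}^n$.

**Lemma 3 (Bonami's inequality [9, Ch. 9]).** *If $g$ is a real linear combination of the $\chi_T$ with $|T|\leqslant m$, then $\mathbb Eg^4\leqslant9^m(\mathbb Eg^2)^2$.*

Combined with Hölder's inequality $\mathbb Eg^2\leqslant(\mathbb E|g|)^{2/3}(\mathbb Eg^4)^{1/3}$, this gives $\mathbb Eg^2\leqslant9^m(\mathbb E|g|)^2$.

The second tool is a weak form of the Shearer–Dobrushin condition [10]. Appendix A.II includes its short proof.

**Proposition 2.** *Let $\Gamma$ be a finite graph of maximum degree at most $t$, with real vertex activities $|\xi_v|\leqslant2^{-t-1}$. Then the independence polynomial $\sum_{I}\prod_{v\in I}\xi_v$, summed over the independent sets $I$ of $\Gamma$, is positive.*

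*Proof of Theorem 2.* The constant $C$ and all implied constants depend only on $m$ and $\Delta$, and may change from line to line.

**Step 1: Reduction to a nonnegative function.** Suppose that no biseparable state has the $m$-body marginals of $\rho_G(p)$. The marginals of biseparable states form a compact convex set. There is therefore a real combination $W$ of Pauli strings of weight at most $m$ that has nonnegative expectation on all biseparable states and negative expectation on $\rho_G(p)$.

Conjugation by any $S_T$ is a local unitary that fixes $\rho_G(p)$. Averaging $W$ over these conjugations preserves both properties and removes every Pauli string that is not a stabilizer up to sign. We may thus assume
$$W=\sum_{T\in\mathcal T}w_TS_T,\qquad\mathcal T=\{T:\mathrm{wt}(S_T)\leqslant m\}.$$

Fully dephasing one qubit separates it from the others, so the states
$$\tau_z=\frac1{2n}\sum_{i\in V}\big(|G_z\rangle\langle G_z|+Z_i|G_z\rangle\langle G_z|Z_i\big) \tag{10}$$
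are biseparable. Consequently, for every $z$,
$$g(z):=\langle W\rangle_{\tau_z}=\sum_{T\in\mathcal T}g_T\chi_T(z)\geqslant0,\qquad g_T=\Big(1-\frac{|T|}{n}\Big)w_T .$$
For $n\geqslant2m$, the function $g$ is not identically zero, and we normalize $w_\varnothing=\mathbb Eg=1$. Lemma 3 gives $\sum_Tg_T^2\leqslant9^m$. By the Cauchy–Schwarz inequality,
$$\sum_{T\in\mathcal S}|g_T|\leqslant3^m|\mathcal S|^{1/2}\quad\text{for every }\mathcal S\subseteq\mathcal T. \tag{11}$$

**Step 2: Counting components.** Call two vertices *linked* if their distance in $G$ is at most 2. Every set $T$ splits into connected components under this relation, and we let $\ell(T)$ be their number. The stabilizers of different components have disjoint supports. Thus $\mathrm{wt}(S_T)\geqslant\delta\,\ell(T)$, and $\ell(T)\leqslant d$ on $\mathcal T$.

A *polymer* is a set $K$ with one component and $|K|\leqslant m$. Each vertex lies in $O(1)$ polymers, so $\mathcal T$ contains $O(n^l)$ sets with $l$ components. By Eq. (11), the polynomials
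$$A_l(u)=\sum_{T\in\mathcal T,\ \ell(T)=l}g_T\,u^{|T|},\qquad0\leqslant l\leqslant d,$$
have coefficients of size $O(n^{l/2})$. Their degree is at most $m$, and $\sum_lA_l(1)=g(0)$. Define
$$J=-\sum_T|T|\,g_T=-\sum_lA_l'(1).$$

The condition $\langle W\rangle_{\rho_G(p)}<0$ reads $p/(1-p)<-\sum_Tw_T$. Inserting $w_T=g_T[1+|T|/n+O(n^{-2})]$ and using Eq. (11), we obtain
$$\frac p{1-p}\leqslant\frac Jn-g(0)+Cn^{d/2-2}. \tag{12}$$
It therefore suffices to prove
$$J\leqslant ng(0)+Cn^{(d-1)/2}\ \text{ for (a)},\qquad J\leqslant ng(0)+Cn^{d/2-1}\ \text{ for (b)}. \tag{13}$$

**Step 3: Positive test functions.** Let $\Gamma$ be the graph whose vertices are the polymers, two being adjacent if their distance in $G$ is at most 2. It has bounded degree. Its independent sets correspond bijectively to the sets $T$ all of whose components are polymers.

Given real numbers $y_K$, let $y_T$ be their product over the components of $T$. We set $y_\varnothing=1$, and $y_T=0$ if some component has more than $m$ vertices. Apply Proposition 2 to the polymers contained in a set $R\subseteq V$, with activities $y_K\chi_K(z)$. This yields a constant $0<y_0\leqslant1/2$ such that
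$$\sum_{T\subseteq R}y_T\chi_T(z)>0\quad\text{for all $R$ and $z$, provided all }|y_K|\leqslant y_0. \tag{14}$$

Take $R=V$ and $y_K=su^{|K|}$, multiply by $g(z)$, and average over $z$. The result is
$$\sum_{l=0}^ds^lA_l(u)\geqslant0\quad\text{for }|s|\leqslant s_0:=2^{-m}y_0\ \text{ and }\ 0\leqslant u\leqslant2. \tag{15}$$

**Step 4: Part (a).** The terms with $l<d$ contribute $O(n^{(d-1)/2})$ to $J$, so only $-A_d'(1)$ remains to be bounded.

Let $d$ be odd. Equation (15) at $s=\pm s_0$ gives $|A_d(u)|\leqslant Cn^{(d-1)/2}$ on $[0,2]$. All norms on polynomials of degree at most $m$ are equivalent, so $|A_d'(1)|\leqslant Cn^{(d-1)/2}$. Since $g(0)\geqslant0$, Eq. (13) follows.

Let $d$ be even, and put $B=n^{d/2-1}$. Equation (15) at $s=\pm s_0$ now gives
$$|A_{d-1}(u)|\leqslant s_0A_d(u)+CB\quad\text{on }[0,2].$$
In particular, $A_d(u)\geqslant-CB$. Furthermore, $g(0)=\sum_lA_l(1)\geqslant(1-s_0)A_d(1)-CB$. It follows that
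$$A_d(1)\leqslant2g(0)+CB,\qquad|A_l(1)|\leqslant C\,[g(0)+B]\ \text{ for all }l. \tag{16}$$
Since $|A_d''|\leqslant Cn^{d/2}$ on $[0,2]$, Taylor's theorem gives
$$-CB\leqslant A_d(1+n^{-1/2})\leqslant A_d(1)+n^{-1/2}A_d'(1)+CB .$$
Hence $-A_d'(1)\leqslant2\sqrt n\,g(0)+Cn^{(d-1)/2}$, which proves (a) for $n\geqslant4$.

**Step 5: Part (b), errors confined to a box.** Let $R$ run over the $n$ translates of a cube of side $L$, which we call boxes. The constant $L$ is chosen below, and the lattice sides are assumed to exceed it. For a new choice of the numbers $y_K$, define
$$\varphi(T)=\sum_R\big(1-y_{T\cap R}\big).$$
We claim that the $y_K$ can be chosen with $|y_K|\leqslant y_0$ and
$$\varphi(K)+2|K|=L^D\quad\text{for every polymer }K. \tag{17}$$

A polymer fits into a cube of side $2m$. It is therefore contained in $b_K=L^D-O(L^{D-1})$ boxes, and only $O(L^{D-1})$ further boxes meet it. Equation (17) is equivalent to
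$$b_Ky_K=b_K-L^D+2|K|+\sum_{R:\ \varnothing\neq K\cap R\neq K}\big(1-y_{K\cap R}\big).$$
The right-hand side involves only smaller polymers, so this equation defines $y_K$ by induction on $|K|$. If the earlier values are at most 1 in modulus, then $|y_K|\leqslant C/L$ with $C$ independent of $L$. A sufficiently large constant $L$ proves the claim.

By Eq. (14), the function $2^{-|R|}\sum_{T\subseteq R}y_T\chi_T(z)$ is a probability distribution on the syndromes supported in $R$. Under it, $\chi_T$ has mean $y_{T\cap R}$. The mean of $g$ is nonnegative, so $\sum_Tg_Ty_{T\cap R}\geqslant0$. Summing over boxes gives
$$\sum_Tg_T\varphi(T)\leqslant ng(0). \tag{18}$$

Call two components of $T$ a *near pair* if some box meets both, and define
$$v(T)=\varphi(T)+2|T|-L^D\ell(T).$$
This quantity is bounded on $\mathcal T$. If $T$ has no near pair, then $\varphi$ is additive over its components, and $v(T)=0$ by Eq. (17). In the same way, $v(T)=v(K\cup K')$ if $\{K,K'\}$ is the only near pair of $T$.

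Let $\mathcal N\subseteq\mathcal T$ consist of the sets with $d$ components and exactly one near pair. Any other set in $\mathcal T$ with a near pair has fewer than $d$ components or at least two near pairs. In both cases it is covered by $d-2$ balls of bounded radius. There are thus $O(n^{d-2})$ of these *exceptional* sets, and by Eq. (11) their coefficients $|g_T|$ sum to $O(B)$.

Put $H=\sum_{T\in\mathcal N}g_Tv(T)$. Equations (16) and (18) give
$$2J=\sum_Tg_T\varphi(T)-L^D\sum_l l\,A_l(1)-\sum_Tg_Tv(T)\leqslant ng(0)+C\,[g(0)+B]+|H|. \tag{19}$$

**Step 6: Part (b), near pairs.** To bound $H$, enlarge $\Gamma$ by one vertex for each set $K\cup K'$ whose two components are polymers forming a near pair. Adjacency still means distance at most 2, and the degree remains bounded. Assign the activity $s_1\chi_K(z)$ to polymers and $\pm s_2\,v(K\cup K')\chi_{K\cup K'}(z)$ to the new vertices, with a common sign. For small constants $s_1,s_2>0$, the independence polynomial is positive by Proposition 2.

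For $T\in\mathcal T$, its coefficient of $\chi_T$ is a sum over the ways of grouping the components of $T$ into single polymers and near pairs. This coefficient is

- $s_1^{\ell(T)}$ if $T$ has no near pair,
- $s_1^d\pm s_1^{d-2}s_2\,v(T)$ if $T\in\mathcal N$,
- bounded if $T$ is exceptional.

Multiplying by $g(z)$ and averaging yields, for both signs,
$$0\leqslant\sum_ls_1^lA_l(1)\pm s_1^{d-2}s_2H+CB .$$
With Eq. (16), this gives $|H|\leqslant C[g(0)+B]$. Equation (19) becomes $2J\leqslant(n+C)g(0)+CB$, which implies Eq. (13) for $n\geqslant C$. ∎

For Remark 3, suppose that all supports have diameter at most a constant $\varrho\geqslant2$, which also bounds the weight. Restrict $\mathcal T$ to such supports, and replace the distance 2 by $\varrho$ in Steps 2 and 3. Every nonempty $T\in\mathcal T$ then has a single component, and Steps 1–4 apply with $d=1$.

### C. Proof of Lemma 2

*Proof.* Assign to each measured stabilizer the sign of its expectation value, choosing either sign if the value is zero. Let $h(z)$ be the sum of the weights $x_i,x_e$ of those stabilizers whose eigenvalue on $|G_z\rangle$ differs from the assigned sign. The left-hand side of Eq. (8) equals $2\sum_zP_\rho(z)h(z)$.

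Let $z\neq z'$ differ exactly on the set $A$. The stabilizers $S_i$ with $i\in A$ and $S_e$ with $e\in\partial A$ have opposite eigenvalues on the two states, so $h(z)+h(z')\geqslant\lambda$. For a biseparable state, Eq. (1) gives $P_\rho(z)\leqslant1/2$ for all $z$. The mean of $h$ is then at least the average of $h$ over the two syndromes on which it is smallest. This average is at least $\lambda/2$, which proves Eq. (8).

For a nonempty proper subset $A$ we have $|\overline V(A)|\leqslant|A|+|\partial A|$ and $\mu(A)\leqslant|A|$. Thus $R_2^\gamma\leqslant|A|+\gamma|\partial A|$. Also $R_2^\gamma\leqslant n$, which covers $A=V$. Hence $\lambda\geqslant R_2^\gamma$ for $x_i=1$ and $x_e=\gamma$.

Given a Hamiltonian path, put weight 1 on its edges and its two end vertices, and weight 0 elsewhere. In the graph with the added vertex, these weights form a cycle through all $n+1$ vertices, so $\lambda=2$. On $\rho_G(p)$, the left-hand side of Eq. (8) is $(n+1)p$.

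Finally, consider the biseparable states (10) with $z=0\cdots0$ and $z=1\cdots1$. Both have $\langle S_e\rangle=1-2/n$, and they have $\langle S_i\rangle=\pm(1-1/n)$, respectively. A suitable mixture has $\langle S_i\rangle=1-2/n$ and reproduces the data of $\rho_G(2/n)$. Adding white noise covers all larger $p$. ∎

## Appendix: Supplemental Information

### A.I Review of previous methods

The generator witness [4] and the graph-matching criteria [3] are sums of terms supported near one vertex or edge. The former tolerates $p<1/n$. For the latter, cutting off one vertex shows that $R_2^\gamma\leqslant\Delta+1$, so the GME tolerance is at most $(\Delta+1)/n$.

Colouring witnesses [4, 8, 11] achieve a constant tolerance with few settings, but they contain products of all generators in a colour class. The witnesses of Refs. [6, 7] reach a tolerance tending to one, again with weight growing in $n$. The idea of comparing the population of $|G\rangle$ with those of selected other graph-basis states appears in Refs. [6, 12]. Lemma 1 is an inequality of this kind, obtained by applying the standard bound (1) after a local filter.

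Fidelity bounds from incomplete data have been derived from spectral gaps and generator expectation values [13], and from linear programs over syndrome distributions [5, 14]. The proof of Eq. (8) is such a gap argument, with the gap identified as a minimum cut.

The closest work to Theorem 1 is Ref. [5]. It uses the moments $Q_U$, including versions for grouped generators, and reduces fidelity bounds to a linear program in the number of violated generators. Bounding the probability that no event occurs by a polynomial in the number of events is a classical method [15]. Indeed, replacing $c_V$ by 1 in Eq. (2) gives a fidelity bound of this type. Any test that must establish a fidelity above $1/2$ fails for $p\geqslant1/[2(1-2^{-n})]$. Theorem 1 passes this limit because a larger slope $c_U$, combined with Lemma 1 and Proposition 1, lowers the biseparable bound from $1/2$ to an exponentially small number.

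Reference [16] introduced the entanglement detection length, the smallest weight that reveals GME, and showed that it equals 3 for pure linear cluster and ring states. Reference [17] studied its trade-off with noise numerically for small systems. Corollary 1 determines this trade-off asymptotically. We are not aware of an earlier converse of this kind.

### A.II Proof of Propositions 1 and 2

*Proof of Proposition 1.* In the $A\times A^c$ block of the adjacency matrix, choose $r(A)$ columns that span the column space. Every nonzero row has a nonzero entry in one of them, and each column has at most $\Delta$ nonzero entries. So there are at most $\Delta r(A)$ nonzero rows, and likewise at most $\Delta r(A)$ nonzero columns. Together they are indexed by $\overline V(A)$.

Given a $k$-partition, contract each block to a point. The resulting graph is connected. Two-colour one of its spanning trees, and let $A$ be the union of the blocks of one colour. Every block then contains a vertex of $\overline V(A)$, so $k\leqslant|\overline V(A)|\leqslant2\Delta r(A)$. ∎

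*Proof of Proposition 2.* Let $Z(\Lambda)$ be the independence polynomial restricted to a vertex set $\Lambda$, with $Z(\varnothing)=1$. We show by induction on $|\Lambda|$ that $Z(\Lambda)\geqslant\frac12Z(\Lambda\setminus\{v\})>0$ for every $v\in\Lambda$. We have
$$Z(\Lambda)=Z(\Lambda\setminus\{v\})+\xi_vZ(\Lambda'),$$
where $\Lambda'$ arises from $\Lambda\setminus\{v\}$ by deleting the at most $t$ neighbours of $v$. The induction hypothesis gives $0<Z(\Lambda')\leqslant2^tZ(\Lambda\setminus\{v\})$, and the claim follows. ∎

### A.III Theoretical examples

**1. Periodic cubic lattices.** Let all sides exceed $4D$. We show that $\delta=2D+1$. The generators have this weight, and sets with $|T|>2D$ have at least this weight.

If $1\leqslant|T|\leqslant2D$, then in each coordinate there are two consecutive values that $T$ does not take. Cut the lattice open between them. In each of the $2D$ directions, choose an extremal vertex of $T$ and move one step further. This gives $2D$ distinct vertices outside $T$, each with exactly one neighbour in $T$. Each carries a factor $Z$ in $S_T$, so $\mathrm{wt}(S_T)\geqslant|T|+2D$.

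**2. Regular graphs of girth at least five.** Fix $i\in T$. Any other vertex of $T$ is equal or adjacent to at most one neighbour of $i$. At least $\Delta-(|T|-1)$ neighbours of $i$ therefore lie outside $T$ and have $i$ as their only neighbour in $T$. Hence $\mathrm{wt}(S_T)\geqslant\Delta+1$.

**3. Two settings.** Let $G$ be bipartite with classes $U_1,U_2$. Let $\sigma_a$ be the product state with $|+\rangle$ on $U_a$ and $|0\rangle$ elsewhere, averaged over conjugation by all stabilizers. The only stabilizers accessible in the settings of Remark 2 are the $S_T$ with $T\subseteq U_1$ or $T\subseteq U_2$. For nonempty $T$, they have expectation $1/2$ in the fully separable state $(\sigma_1+\sigma_2)/2$. All other accessible Pauli strings have expectation zero. This state therefore reproduces the statistics of $\rho_G(1/2)$ in both settings.

**4. Independent depolarization.** Let $\mathcal D_i$ replace qubit $i$ by the maximally mixed state. Apply it to each qubit of an arbitrary state $\rho$ independently with probability $q$. Every term with at least one replacement is biseparable, and so is the unnormalized state
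$$\rho+2\mathcal D_i(\rho)=\tfrac12\sum_{O\in\{X,Y,Z\}}(\rho+O_i\rho O_i).$$
The term $(1-q)^n\rho$ can thus be absorbed into the single-replacement terms whenever $nq(1-q)^{n-1}\geqslant2(1-q)^n$. The output is biseparable for $q\geqslant2/(n+2)$.

### A.IV Error analysis

Write $\mathcal W=\sum_T\omega_TS_T$ and $\Omega=\sum_T|\omega_T|$. The absolute coefficients of $Q_U$ sum to 1, and those of $\mathbb 1-c_UN_U$ sum to $c_U|U|-1$. Since $c_U<3$, we have $\Omega<3n$ for every $j$.

In each run, draw $T$ with probability $|\omega_T|/\Omega$, measure $S_T$, and multiply the outcome $\pm1$ by $\Omega\operatorname{sgn}\omega_T$. This is an unbiased estimator of $\langle\mathcal W\rangle$ with values in $[-3n,3n]$. By Hoeffding's inequality, the mean of $N_{\rm run}$ independent runs on a $k$-separable state exceeds $\varepsilon+t$ with probability at most
$$\exp\!\Big(-\frac{N_{\rm run}\,t^2}{18n^2}\Big).$$
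A violation by $t$ is therefore resolved with $O(n^2/t^2)$ runs. For $M=1$, $j\geqslant2$, and any fixed $p<1$, the violation by $\rho_G(p)$ tends to $1-p$, so $O(n^2)$ runs suffice.
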